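\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bmax}{\beta_{\max}}

\title{Simulated annealing for random and planted cliques\\ from high-entropy initializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lower bounds for Markov chains in optimization and inference usually exhibit one bad initial state at one fixed temperature. They say little about the initializations that are actually used, or about chains that are cooled as they run. In 1992 Jerrum proved such a bound for the Metropolis process on the cliques of a random graph, and asked whether simulated annealing fails as well.

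We show that it does, for every cooling schedule. On $G(n,1/2)$ with a planted clique of size at most $n^\alpha$, $\alpha<1$, annealing from the empty clique needs superpolynomial time to reach size $(1+\eps)\log_2 n$ or to collect $\eps\log_2 n$ planted vertices. This includes the fixed inverse temperatures $\beta=\Theta(\log n)$ left open by Chen, Mossel and Zadik. Among product initializations on the planted clique, we find the sharp threshold for success. For independent sets in $G(n,d/n)$, we prove an exponential lower bound for exceeding the greedy density, at all fugacities up to a superpolynomial function of $d$. The proofs control the chain through two one-dimensional projections, its size and its overlap with the planted set, and the threshold is the saddle point of the second.
\end{abstract}

\section{Introduction}

Simulated annealing~\cite{KGV} tries to maximize a function $f$ on a discrete space by running a local Markov chain for the measure proportional to $e^{\beta f}$ while raising $\beta$. It is among the first methods tried on a new optimization or inference problem, so one would like to know when it fails. The usual tool is a bottleneck, a set of states whose boundary has small stationary mass. A bottleneck shows that some initial state is bad. It does not show that the natural initial state is bad, and it is of little use once the temperature varies and there is no stationary measure.

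The distinction between initial states matters. Blanca, Gheissari and Zhang~\cite{BGZ} showed that mean-field Potts and random-cluster chains with exponentially small bottlenecks equilibrate quickly from suitable product measures. Their method is to follow a one-dimensional projection of the chain. The projection is not Markov, but on a good set of configurations it behaves like a Markov process with an unstable fixed point. The side of this saddle on which the chain starts decides its fate. Here we seek a similar classification of initializations for a random landscape and a time-inhomogeneous chain.

The landscape is the set of cliques of a random graph. The largest clique of $G(n,1/2)$ has $(2+o(1))\log_2n$ vertices, and the greedy algorithm finds one of half that size~\cite{GM}. Karp~\cite{Karp} asked whether any efficient algorithm reaches $(1+\eps)\log_2 n$, and none is known. If a clique of size $n^\alpha$ is planted, it can be found efficiently when $\alpha\ge 1/2$~\cite{AKS}.

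Jerrum~\cite{Jerrum} proved that at each fixed temperature there is an initial state from which the Metropolis process needs superpolynomial time to reach size $(1+\eps)\log_2n$, even when a clique with $\alpha<1/2$ is planted. He asked whether the process also fails from the empty clique, and whether simulated annealing fails. The closest earlier work is that of Chen, Mossel and Zadik~\cite{CMZ}. They extended the worst-case bound to all $\alpha<1$. They proved failure from the empty clique at fixed $\beta=o(\log n)$ and at fixed $\beta=\omega(\log n)$, with partial results for $\beta=\Theta(\log n)$. As a step towards annealing, they treated simulated tempering, which is a time-homogeneous chain. To our knowledge, both the remaining temperatures and the question about annealing have stayed open.

Other known lower bounds are of a different kind. Chen, Mikulincer, Reichman and Wein~\cite{CMRW} proved that annealing from the empty set fails to find large independent sets in specially constructed graphs. On sparse random graphs, Coja-Oghlan and Efthymiou~\cite{CE} proved that large independent sets shatter into clusters and that the Metropolis process mixes slowly. Local algorithms~\cite{GS,RV} and low-degree polynomials~\cite{Wein} cannot beat the greedy algorithm on such graphs, but those results do not cover a Markov chain that runs for an arbitrary polynomial time. In the positive direction, a chain on a larger state space does find planted cliques when started from the full vertex set~\cite{GJX}. Whether annealed local chains are computationally optimal for planted problems in general is asked in~\cite{LMRRW}.

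In this paper we answer Jerrum's question, determine which product initializations allow annealing to succeed, and extend the lower bound to sparse graphs.

\subsection{Main results}

Let $\cG(n,q,k)$ be the law of the following graph $G$ on $[n]$. A uniformly random set $P$ of $k$ vertices, called \emph{planted}, is made into a clique. Every other pair is an edge independently with probability $q$. We allow $k=0$.

A \emph{cooling schedule} is a sequence $0\le\beta_1\le\beta_2\le\cdots\le\infty$. We write $\lambda_t=e^{\beta_t}$ for the fugacities. \emph{Simulated annealing} is the chain $(X_t)_{t\ge0}$ on the cliques of $G$ that, at step $t$, picks a uniformly random vertex $v$ and does the following.
\begin{enumerate}
\item If $v\notin X_{t-1}$ and $v$ is adjacent to all of $X_{t-1}$, it adds $v$.
\item If $v\in X_{t-1}$, it removes $v$ with probability $1/\lambda_t$.
\end{enumerate}
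In all other cases $X_t=X_{t-1}$. A constant schedule gives the Metropolis process. The schedule may depend on $G$ and $P$, but not on the random initial state or on the random choices of the chain.

Logarithms without a subscript are natural. Set
\[
\bar\beta(x)=\frac{(\log x)^{3/2}}{2\log\log x}\,,
\]
and note that $e^{\bar\beta(n)/2}$ grows faster than every polynomial in $n$.

\begin{theorem}\label{thm:empty}
Fix $\alpha\in[0,1)$ and $\eps\in(0,1-\alpha]$, and let $k\le n^\alpha$. With probability $1-o(1)$, the graph $G\sim\cG(n,1/2,k)$ has the following property. For every cooling schedule, simulated annealing initialized from the empty clique satisfies, with probability $1-o(1)$,
\[
|X_t|<(1+\eps)\log_2 n\qquad\text{and}\qquad |X_t\cap P|<\eps\log_2 n\qquad\text{for all }t\le T,
\]
where
\begin{enumerate}
\item $T=e^{\bar\beta(n)/2}$ if the schedule is arbitrary;
\item $T=n^{\frac13\eps^2\log_2 n}$ if $\beta_t\le\bar\beta(n)$ for all $t$.
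\end{enumerate}
\end{theorem}

Thus no cooling schedule improves on the greedy algorithm by a constant factor in polynomial time, and none finds a planted clique of size $n^{0.99}$. Item~2 covers every fixed $\beta=\Theta(\log n)$, with a time bound of the form $n^{\Omega(\log n)}$.

We next ask how much the initialization must know about $P$. Let $\nu^\otimes(a)$ be the product measure that includes each planted vertex independently with probability $(a\log_2 n)/k$, and includes no other vertex.

\begin{theorem}\label{thm:product}
Fix $\alpha\in(0,1)$ and $a>0$. Let $k=\lfloor n^\alpha\rfloor$ and $a_*=1-\alpha$. Let $G\sim\cG(n,1/2,k)$, and initialize simulated annealing from $\nu^\otimes(a)$. The following hold with probability $1-o(1)$.
\begin{enumerate}
\item If $a>a_*$ and $\lambda_1\ge n^2$, then the chain reaches $P$ in $O(n\log n)$ steps.
\item If $a<a_*$, then for any cooling schedule, $|X_t\cap P|<a_*\log_2n$ for all $t\le e^{\bar\beta(n)/2}$. If $\beta_t\le\bar\beta(n)$ for all $t$, this holds for all $t\le n^{\frac13(a_*-a)^2\log_2n}$.
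\end{enumerate}
\end{theorem}

The constant $a_*$ is the saddle point of the landscape projected onto $|X_t\cap P|/\log_2n$. It plays the role that the unstable fixed point plays in the classification of product initializations in~\cite{BGZ}.

\begin{remark}\label{rem:linear}
The planted clique may be nearly linear. Suppose that $k\le n\exp(-(\log n)^{4/5})$. Then for every cooling schedule, annealing from the empty clique has $|X_t|<\log_2n+2(\log n)^{4/5}$ for all $t\le\exp(\frac12(\log n)^{21/20})$, with probability $1-o(1)$. This is proved in Section~\ref{sec:empty}.
\end{remark}

\subsection{Independent sets in sparse random graphs}

Independent sets of a graph are the cliques of its complement, so the case $q=1-d/n$ is annealing for the hard-core model on $G(n,d/n)$. For large $d$, the largest independent set has about $2n(\log d)/d$ vertices~\cite{Frieze}, and the greedy algorithm again finds half as many. A planted independent set of density $d^{\alpha-1}$ can be found efficiently when $\alpha>1/2$~\cite{FO}. In this regime our lower bound is exponential.

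\begin{theorem}\label{thm:sparse}
Fix $\alpha\in[0,1)$ and $\eps\in(0,1-\alpha)$. There is $d_0$ such that the following holds for every fixed $d\ge d_0$ and $k\le nd^{\alpha-1}$, with probability $1-o(1)$ over $G\sim\cG(n,1-d/n,k)$. For every cooling schedule with $\beta_t\le\bar\beta(d)$ for all $t$, simulated annealing initialized from the empty set satisfies, with probability $1-o(1)$,
\[
|X_t|<(1+\eps)\frac{\log d}{d}\,n\quad\text{and}\quad |X_t\cap P|<\eps\,\frac{\log d}{d}\,n
\qquad\text{for all }t\le\exp\Big(\frac{\eps^2\log^2d}{3d}\,n\Big).
\]
\end{theorem}

For each fixed $C$, the theorem covers all fugacities in $[1,d^C]$ once $d$ is large.

\begin{remark}\label{rem:limits}
The results have three limitations. We use that the schedule is monotone, so reheating is not covered. We do not know how to remove the bound on $\beta_t$ in Theorem~\ref{thm:sparse}. Finally, for completely arbitrary cooling schedules our time bound is $\exp((\log n)^{3/2-o(1)})$, although we expect $n^{\Omega(\log n)}$ to be the truth.
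\end{remark}

\subsection{Proof outlines}

We describe the case $q=1/2$, and write $\ell\approx\log_2n$ for the size of a greedy clique.

Suppose the current clique contains $y\ell$ planted vertices. A planted vertex is then $n^{y}$ times more likely to extend it than an unplanted one, while planted vertices are rarer by a factor $n^{a_*}$. Heuristically, then, the overlap drifts down when $y<a_*$ and up when $y>a_*$. The corresponding potential is
\[
V(y)=a_*y-y^2/2\,.
\]
This cannot be turned directly into a drift estimate. A clique of size near $\ell$ may have only a few extensions, all of them planted, and a long run at low temperature might seek out such cliques. What is true is a counting statement: at most a fraction of about $n^{-V(y)\ell}$ of the cliques of a given size have overlap $y\ell$. So we must show that the law of the chain keeps its high entropy. We do this in two steps.

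\subsubsection{The chain stays spread out up to the greedy size}
Below a level $s_0=\ell-O(\log\log n)$, every clique has many extensions. These cliques form the good set on which the size can be compared with a birth--death chain. That comparison is used at a fixed temperature in~\cite{CMZ}, together with reversibility.

To allow cooling, we instead dominate the law of $X_t$ by a combination of two profiles, each depending only on size. One is the Gibbs weight $\lambda_t^{s-s_0}$, normalized at $s_0$. The other describes mass on its way up to $s_0$. Taking a step moves weight from the second profile to the first, and cooling feeds a little back. The sum of the two coefficients grows by at most a factor $e$ over the entire run. As a result, no clique of size $s\ge s_0$ is ever much more than $\lambda_t^{s-s_0}$ times likelier than a uniformly random clique of size $s_0$.

\subsubsection{Above the greedy size the chain can hardly move}
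When $\lambda_t$ is a power of $n$, the factor $\lambda_t^{s-s_0}$ is affordable only if $s-s_0=o(\log n)$. Jerrum's bottleneck lies at a distance of order $\log n$ above $s_0$, which is why $\beta=\Theta(\log n)$ is difficult.

We place the cut at $s_1=\ell+(\log n)^{1/2+o(1)}$. We show that the cliques of size at least $s_1$ split into clusters, each with only $n^{o(\log n)}$ members of size $s_1$. The proof adapts the forbidden structure that Wein~\cite{Wein} introduced for low-degree lower bounds. A rare family of large cliques can therefore be entered only through a rare family of cliques of size $s_1$, where the first step applies. This is Jerrum's gateway argument, with gateways that are much lower.

\section{Preliminaries}\label{sec:prelim}

We treat all densities at once. Let $q\in[1/2,1)$ and define
\[
b=\frac1{\log(1/q)}>1,\qquad L=\log(n/b),\qquad \ell=bL\,.
\]
Thus $n=be^L$ and $q^s=e^{-s/b}$. Throughout Sections~\ref{sec:prelim} and~\ref{sec:lower}, we assume that $L$ exceeds a sufficiently large absolute constant, and all constants in $O(\cdot)$ are absolute.

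We condition on $P$, and fix $\gamma\in(0,1]$ such that $k\le ne^{-\gamma L}$. Set
\[
m=\big\lceil bL^{1/2}(\log L)^{3/4}\big\rceil,\qquad s_0=\lfloor \ell-4b\log L\rfloor,\qquad s_1=\lceil\ell\rceil+m,\qquad j_*=\lfloor\gamma\ell\rfloor\,.
\]
For large $L$ we have
\begin{equation}\label{eq:scales}
m\le\ell,\qquad s_1\le2\ell,\qquad s_1-s_0+1\le 2m,\qquad \ell\log L\le m^2/b\le mL\,.
\end{equation}
The main terms below have logarithms of order $\ell L$. The error terms have logarithms of order $mL$, which is much smaller. We write $\Omega_*$ for the set of cliques with at most $j_*$ planted vertices.

\subsection{The landscape projected onto size and overlap}

Let
\[
M_s=\frac{n^s}{s!}\,q^{\binom s2}\,,
\]
which approximates the expected number of cliques of size $s$ in $G(n,q)$. Since $b^s/s!\le e^b$,
\begin{equation}\label{eq: binom}
\binom ns\le\frac{n^s}{s!}\le e^{sL+b}\,.
\end{equation}
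For $s\le3\ell$ we also have $b^s/s!\ge(3L)^{-s}$. Therefore
\begin{equation}\label{eq:M}
\log M_s=\frac{\ell L}2-\frac{(s-\ell)^2}{2b}+O(\ell\log L)\qquad\text{for }0\le s\le3\ell\,.
\end{equation}
In particular, by~\eqref{eq:scales},
\begin{equation}\label{eq:flat}
\log M_s=\frac{\ell L}2+O(mL)\qquad\text{for }s_0-1\le s\le s_1\,.
\end{equation}
For $s\ge\ell$ we have $nq^s\le b$, and so
\begin{equation}\label{eq:decay}
\frac{M_{s+1}}{M_s}=\frac{nq^s}{s+1}\le\frac1L\qquad\text{for }s\ge\ell\,.
\end{equation}

\begin{lemma}\label{lem:count}
Let $Z_{s,j}$ be the number of cliques with $s$ vertices, exactly $j$ of them planted, and let $V(y)=\gamma y-y^2/2$. Then
\[
\E Z_{s,j}\le\binom sjM_s\,e^{-V(j/\ell)\,\ell L}\,.
\]
Consequently,
\[
\sum_{j\le j_*}\E Z_{s,j}\le2^sM_s\qquad\text{and}\qquad \E Z_{s,j_*}\le2^sM_s\,e^{1-\gamma^2\ell L/2}\,.
\]
\end{lemma}

\begin{proof}
We have
\[
\E Z_{s,j}\le\frac{k^j}{j!}\,\frac{n^{s-j}}{(s-j)!}\,q^{\binom s2-\binom j2}=\binom sjM_s\Big(\frac kn\Big)^jq^{-\binom j2}\le\binom sjM_s\,e^{-\gamma jL+j^2/(2b)}\,,
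\]
which is the first bound. The second follows because $V\ge0$ on $[0,\gamma]$. For the third, write $V(y)=\gamma^2/2-(\gamma-y)^2/2$ and use $|\gamma-j_*/\ell|\le1/\ell$ together with $L\le\ell$.
\end{proof}

\subsection{Random graph estimates}

We need one property of small cliques and one of large cliques. For a clique $C$, let $u(C)$ be the number of vertices $v\notin C$ such that $C\cup\{v\}$ is a clique. Let $u_s=\frac12nq^s$. Since $nq^{s_0}\ge bL^4$,
\begin{equation}\label{eq:us}
u_s\ge\tfrac12bL^4\ge8s_0\qquad\text{for }s\le s_0\,.
\end{equation}

\begin{lemma}\label{lem:extend}
With probability at least $1-e^{-\ell L}$, every clique $C$ with $|C|\le s_0$ has $u(C)\ge u_{|C|}$.
\end{lemma}

\begin{proof}
Fix a vertex set of size $s\le s_0$. There are at least $3n/4$ other vertices, and each is adjacent to the whole set independently with probability at least $q^s$. By the Chernoff bound, fewer than $\frac12nq^s$ of them are, with probability at most $e^{-nq^s/24}\le e^{-bL^4/24}$. By~\eqref{eq: binom} there are at most $e^{2\ell L}$ such sets, and $\ell L=bL^2$. A union bound finishes the proof.
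\end{proof}

\begin{definition}
Consider the graph whose nodes are the cliques in $\Omega_*$ of size at least $s_1$, in which two cliques are adjacent if one is obtained from the other by adding a vertex. Its connected components are called \emph{clusters}.
\end{definition}

\begin{lemma}\label{lem:cluster}
With probability at least $1-e^{-\ell L}$, every cluster contains at most $e^{O(mL)}$ cliques of size $s_1$.
\end{lemma}

The proof is deferred to Section~\ref{sec:deferred}.

\section{Lower bounds from high-entropy initializations}\label{sec:lower}

In this section we prove one estimate from which all of our lower bounds follow. It applies to the following class of initializations.

\begin{definition}
Let $w\ge1$. A probability measure $\nu$ on cliques is \emph{$w$-spread} if it is supported on cliques in $\Omega_*$ of size less than $s_0$, and $\nu(C)\le w/M_{|C|}$ for every $C$.
\end{definition}

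Since $M_0=1$, the point mass at the empty clique is $1$-spread. Let
\[
\tau=\min\{t\ge0:\ |X_t|\ge(1+\gamma)\ell\ \text{ or }\ |X_t\cap P|\ge j_*\}\,.
\]

\begin{theorem}\label{thm:general}
With probability at least $1-3e^{-mL}$, the graph $G\sim\cG(n,q,k)$ has the following property. For every $\bmax<\infty$, every cooling schedule bounded by $\bmax$, every $w$-spread initialization and every $T\ge1$,
\[
\Pr(\tau\le T)\le wT\exp\Big(-\frac{\gamma^2}2\,\ell L+O\big(m(L+\bmax)\big)\Big)\,.
\]
\end{theorem}

Section~\ref{sec:spread} bounds the law of the chain on cliques of size at most $s_1$. Section~\ref{sec:gateway} converts this into a bound on hitting cliques of any size. The two are combined in Section~\ref{sec:general}.

Until Section~\ref{sec:general}, we fix a graph satisfying the conclusions of Lemmas~\ref{lem:extend} and~\ref{lem:cluster}, a cooling schedule bounded by $\bmax$, and a $w$-spread initialization. We write $\nu_t$ for the law of $X_t$.

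\subsection{Domination by one-dimensional profiles}\label{sec:spread}

The goal of this subsection is the following bound, which is uniform in time.

\begin{proposition}\label{prop:spread}
For every $t\ge0$ and every clique $C$ with $|C|\le s_1$,
\[
\nu_t(C)\le \frac{w}{M_{|C|}}\,e^{O(m(L+\bmax))}\,.
\]
\end{proposition}

Let $Q_\lambda$ be the transition matrix at fugacity $\lambda\in[1,\infty)$. We identify a nonnegative function $h$ of the size with the measure that gives mass $h(|C|)$ to each clique $C$. If $|C|=s$, then
\begin{equation}\label{eq:forward}
(hQ_\lambda)(C)=h(s)+\frac1n\Big[s\,h(s-1)+\frac{u(C)}{\lambda}\,h(s+1)-\Big(u(C)+\frac s\lambda\Big)h(s)\Big]\,,
\end{equation}
where the first term in the bracket is absent for $s=0$. The right side depends on $C$ through $u(C)$ as well as $s$, which is why the size is not a Markov chain.

We use two profiles. The first is $W_\lambda(s)=\lambda^{s-s_0}$. The second is defined by
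\[
F(s)=0\ \text{ for }s\ge s_0,\qquad F(s_0-1)=1,\qquad F(s-1)=\frac{u_s}{4s}\,F(s)\ \text{ for }1\le s<s_0\,.
\]
By~\eqref{eq:us},
\begin{equation}\label{eq:double}
F(s+1)\le \tfrac12F(s)\qquad\text{and}\qquad F(s)\ge2^{s_0-1-s}\ge s_0-s\qquad\text{for }s<s_0\,.
\end{equation}
Multiplying out the recursion gives, for $s<s_0$,
\begin{equation}\label{eq:FM}
\frac{F(s)}{F(0)}=\prod_{i=1}^s\frac{8i}{nq^i}=\frac{(8/q)^s}{M_s}\in\Big[\frac1{M_s},\ \frac{16^{s_0}}{M_s}\Big]\,.
\end{equation}

\begin{lemma}\label{lem:profiles}
Let $\kappa=s_0/n$ and $1\le\lambda\le\lambda'<\infty$. The following hold on every clique.
\begin{enumerate}
\item $W_\lambda Q_\lambda=W_\lambda$.
\item $FQ_\lambda\le(1-\kappa)F+\kappa W_\lambda$.
\item $W_\lambda\le W_{\lambda'}+(1/\lambda-1/\lambda')F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h=W_\lambda$ the bracket in~\eqref{eq:forward} vanishes, which gives item~1.

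For item~2, take $h=F$. If $s<s_0$, then by the definition of $F$, by~\eqref{eq:double} and by Lemma~\ref{lem:extend}, the bracket is at most
\[
\Big(\frac{u_s}4+\frac{u(C)}2-u(C)\Big)F(s)\le-\frac{u_s}4\,F(s)\le-s_0F(s)\,.
\]
Hence $(FQ_\lambda)(C)\le(1-\kappa)F(s)$. If $s=s_0$, then $(FQ_\lambda)(C)=s_0/n=\kappa W_\lambda(s_0)$. If $s>s_0$, then $(FQ_\lambda)(C)=0$.

Item~3 is clear for $s\ge s_0$. For $r=s_0-s\ge1$, the map $x\mapsto x^r$ is $r$-Lipschitz on $[0,1]$. So $\lambda^{-r}-(\lambda')^{-r}\le r(1/\lambda-1/\lambda')$, and $r\le F(s)$ by~\eqref{eq:double}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Let $\eta_t=1/\lambda_t-1/\lambda_{t+1}$. The schedule is monotone and $\lambda_1\ge1$, so $\eta_t\ge0$ and $\sum_{t\ge1}\eta_t\le1$. Define $A_0=0$, $B_0=w/F(0)$, and
\[
A_t=A_{t-1}+\kappa B_{t-1},\qquad B_t=(1-\kappa)B_{t-1}+\eta_tA_t\,.
\]
We claim that for all $t\ge0$,
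\begin{equation}\label{eq:dom}
\nu_t\le A_tW_{\lambda_{t+1}}+B_tF\,.
\end{equation}
For $t=0$, this follows from~\eqref{eq:FM}, because $\nu_0$ is $w$-spread. Suppose that it holds at time $t-1$. The entries of $Q_{\lambda_t}$ are nonnegative, so items~1 and~2 of Lemma~\ref{lem:profiles} give
\[
\nu_t=\nu_{t-1}Q_{\lambda_t}\le A_tW_{\lambda_t}+(1-\kappa)B_{t-1}F\,.
\]
Item~3 now gives~\eqref{eq:dom} at time $t$.

Since $A_t\le A_{t-1}+B_{t-1}$, we have
\[
A_t+B_t=A_{t-1}+B_{t-1}+\eta_tA_t\le(1+\eta_t)(A_{t-1}+B_{t-1})\,.
\]
Therefore $A_t+B_t\le eB_0$ for all $t$.

Let $s=|C|$. If $s<s_0$, then $W_{\lambda_{t+1}}(s)\le1\le F(s)$. By~\eqref{eq:dom} and~\eqref{eq:FM},
\[
\nu_t(C)\le eB_0F(s)\le e\,16^{s_0}\,w/M_s\,.
\]
If $s_0\le s\le s_1$, then $F(s)=0$ and $W_{\lambda_{t+1}}(s)\le e^{2m\bmax}$. Writing $B_0=B_0F(s_0-1)$, we get
\[
\nu_t(C)\le e\,16^{s_0}\,e^{2m\bmax}\,w/M_{s_0-1}\,,
\]
and $M_{s_0-1}=M_se^{O(mL)}$ by~\eqref{eq:flat}. In both cases $16^{s_0}=e^{O(mL)}$, and the proposition follows.
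\end{proof}

\begin{remark}
The heat-bath Glauber dynamics has transition matrix $(1-\theta)I+\theta Q_\lambda$ with $\theta=\lambda/(1+\lambda)$. Lemma~\ref{lem:profiles} holds for it with $\kappa$ replaced by $\theta\kappa$, and the proof above allows $\kappa$ to vary with $t$. So Theorem~\ref{thm:general} also holds for annealed Glauber dynamics.
\end{remark}

\subsection{Reaching a rare family of cliques}\label{sec:gateway}

For $\cA\subseteq\Omega_*$, define
\[
\wt(\cA)=\sum_{C\in\cA}\frac1{M_{|C|\wedge s_1}}\,.
\]

\begin{lemma}\label{lem:hit}
Let $\cA\subseteq\Omega_*$ and $T\ge1$. The probability that there is $t\le T$ with $X_t\in\cA$ and $X_0,\dots,X_t\in\Omega_*$ is at most
\[
wT\,\wt(\cA)\,e^{O(m(L+\bmax))}\,.
\]
\end{lemma}

\begin{proof}
Assign a set $\Gamma(C)$ of cliques to each $C\in\cA$. If $|C|\le s_1$, let $\Gamma(C)=\{C\}$. Otherwise, let $\Gamma(C)$ be the set of cliques of size $s_1$ in the cluster of $C$. By Lemma~\ref{lem:cluster}, in both cases $\Gamma(C)$ consists of at most $e^{O(mL)}$ cliques, each of size $|C|\wedge s_1$.

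Suppose that $X_t=C\in\cA$ and $X_0,\dots,X_t\in\Omega_*$. We claim that $X_r\in\Gamma(C)$ for some $r\le t$. If $|C|\le s_1$, take $r=t$. Otherwise, note that $|X_0|<s_1$ and that the size changes by at most one per step. Let $r$ be the last time before $t$ at which the size equals $s_1$. Then $X_r,\dots,X_t$ all lie in $\Omega_*$ and have size at least $s_1$. They therefore lie in one cluster, and $X_r\in\Gamma(C)$.

The probability in question is thus at most
\[
\sum_{0\le r\le T}\ \sum_{C\in\cA}\ \sum_{C'\in\Gamma(C)}\nu_r(C')\,,
\]
and we apply Proposition~\ref{prop:spread} to each term.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Let $s_2=\lceil(1+\gamma)\ell\rceil$, so that $s_2\le3\ell$. Define
\[
\cA_1=\{C\in\Omega_*:\ |C\cap P|=j_*\},\qquad \cA_2=\{C\in\Omega_*:\ |C|=s_2\}\,.
\]
The chain starts in $\Omega_*$ with size less than $s_2$, and it changes one vertex at a time. Hence $X_0,\dots,X_\tau\in\Omega_*$ and $X_\tau\in\cA_1\cup\cA_2$ whenever $\tau<\infty$.

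By Lemma~\ref{lem:count} and~\eqref{eq:decay},
\[
\E\wt(\cA_1)\le e^{1-\gamma^2\ell L/2}\sum_{s\ge0}\frac{2^sM_s}{M_{s\wedge s_1}}\le e^{1-\gamma^2\ell L/2}\,(s_1+2)\,2^{s_1}\,.
\]
By Lemma~\ref{lem:count}, \eqref{eq:M} and~\eqref{eq:flat},
\[
\E\wt(\cA_2)\le\frac{2^{s_2}M_{s_2}}{M_{s_2\wedge s_1}}\le\exp\Big(-\frac{(s_2-\ell)^2}{2b}+O(mL)\Big)\le e^{-\gamma^2\ell L/2+O(mL)}\,.
\]
By Markov's inequality, with probability at least $1-e^{-mL}$ we have
\[
\wt(\cA_1\cup\cA_2)\le e^{-\gamma^2\ell L/2+O(mL)}\,.
\]
This bound and the conclusions of Lemmas~\ref{lem:extend} and~\ref{lem:cluster} hold together with probability at least $1-3e^{-mL}$. None of them involves the schedule or the initialization. On this event, Lemma~\ref{lem:hit} with $\cA=\cA_1\cup\cA_2$ gives the theorem. \qed

\subsection{Deferred proof: clusters above the greedy size are small}\label{sec:deferred}

A \emph{ladder of length $i$} is a sequence $C_0,\dots,C_i$ of cliques in $\Omega_*$, each of size $s_1$, such that for every $r<i$ the clique $C_{r+1}$ has exactly $m$ vertices outside
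\[
U_r=C_0\cup\dots\cup C_r\,.
\]
This is a version of the structure used in~\cite{Wein}. We show that long ladders do not exist, and then that a large cluster would contain one.

Let $K=\lceil L\rceil$. For $r\le K$ we have $|U_r|=s_1+rm\le\ell L$. Recall that a set of at most $N$ elements has at most $(eN/x)^x$ subsets of size at most $x$, for $0<x\le N$. Taking $N=\ell L$ and $x=2\ell\ge s_1$, we get
\begin{equation}\label{eq:subsets}
\#\{S\subseteq U_r:\ |S|\le s_1\}\le(eL/2)^{2\ell}\le L^{3\ell}\,.
\end{equation}

\begin{lemma}\label{lem:ladder}
With probability at least $1-e^{-\ell L}$, there is no ladder of length $K$.
\end{lemma}

\begin{proof}
We bound the expected number of ladders. By Lemma~\ref{lem:count} and~\eqref{eq:flat}, the expected number of choices of $C_0$ is at most $2^{s_1}M_{s_1}\le e^{\ell L}$.

Fix vertex sets $C_0,\dots,C_r$ with $r<K$, and condition on all edges inside $U_r$. The next clique consists of an old part $C_{r+1}\cap U_r$ and a new part $C_{r+1}\setminus U_r$. By~\eqref{eq:subsets}, there are at most $L^{3\ell}$ choices for the old part. The number of choices for a new part with $m'$ planted vertices is at most
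\[
\binom k{m'}\binom n{m-m'}\le\frac{n^m}{m!}\binom m{m'}\Big(\frac kn\Big)^{m'}\,.
\]
There are $m(s_1-m)+\binom m2$ pairs in $C_{r+1}$ that meet the new part, and they are independent of the conditioning. Since $C_{r+1}$ has at most $j_*$ planted vertices, at most $m'j_*$ of these pairs lie inside $P$. So the conditional expected number of choices of $C_{r+1}$ is at most
\[
L^{3\ell}\,\frac{n^m}{m!}\,q^{m(s_1-m)+\binom m2}\sum_{m'=0}^m\binom m{m'}\Big(\frac kn\,q^{-j_*}\Big)^{m'}\,.
\]
Now $(k/n)q^{-j_*}\le e^{-\gamma L}e^{\gamma\ell/b}=1$, so the sum is at most $2^m$. Also $s_1-m\ge\ell$, so $q^{m(s_1-m)}\le e^{-mL}$. Using~\eqref{eq: binom} and $m^2/b\ge\ell(\log L)^{3/2}$, the display is at most
\[
L^{3\ell}\,2^m\,e^{b}\,e^{-m(m-1)/(2b)}\le\exp\big(-\tfrac14\,\ell(\log L)^{3/2}\big)\,.
\]
Multiplying over $r=0,\dots,K-1$, the expected number of ladders of length $K$ is at most
\[
\exp\big(\ell L-\tfrac14\,\ell L(\log L)^{3/2}\big)\le e^{-\ell L}\,.\qedhere
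\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Suppose that there is no ladder of length $K$. Let $\cK$ be a cluster containing a clique $C_0$ of size $s_1$. Take a longest ladder $C_0,\dots,C_i$ that starts at $C_0$, so that $i<K$.

We claim that every member of $\cK$ has fewer than $m$ vertices outside $U_i$. If some member does not, consider a path in $\cK$ from $C_0$ to it. Along this path, the number of vertices outside $U_i$ starts at $0$ and changes by at most one per step. So some $C\in\cK$ has exactly $m$ vertices outside $U_i$. Since $|C|\ge s_1\ge m$, there is a subset of $C$ of size $s_1$ that contains those $m$ vertices. This subset is a clique in $\Omega_*$ and extends the ladder, which is a contradiction.

Each clique of size $s_1$ in $\cK$ is therefore the union of a subset of $U_i$ and fewer than $m$ other vertices. By~\eqref{eq:subsets}, \eqref{eq: binom} and~\eqref{eq:scales}, the number of such cliques is at most $L^{3\ell}\,m\,e^{mL+b}=e^{O(mL)}$.
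\end{proof}

\section{Proofs of the main theorems}

We first record how to dispose of very low temperatures. Given a cooling schedule $(\beta_t)$ and a number $\bmax$, the sequence $(\beta_t\wedge\bmax)$ is again a cooling schedule. Run the two chains from the same state with the same proposed vertices. While they agree, their probabilities of accepting a removal differ by at most $e^{-\bmax}$. So they can be coupled so that
\begin{equation}\label{eq:cap}
\Pr\big(\text{the two chains agree for all }t\le e^{\bmax/2}\big)\ge1-e^{-\bmax/2}\,.
\end{equation}

When $q=1/2$, we have $b=1/\log2$ and $L=\log n+\log\log2<\log n$. Consequently, $\ell<\log_2n$ and
\begin{equation}\label{eq:dense}
e^{\ell L}=n^{(1+o(1))\log_2n},\qquad m\big(L+\bar\beta(n)\big)=O\big(\ell L(\log L)^{-1/4}\big)=o(\ell L)\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:empty}}\label{sec:empty}

Since $\eps\le1-\alpha$, we have $k\le ne^{-\eps L}$. Apply Theorem~\ref{thm:general} with $\gamma=\eps$, $w=1$ and $\bmax=\bar\beta(n)$. By~\eqref{eq:dense}, for every cooling schedule bounded by $\bar\beta(n)$,
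\[
\Pr(\tau\le T)\le T\,n^{-(\eps^2/2-o(1))\log_2n}\,.
\]
This is $o(1)$ for $T=n^{\frac13\eps^2\log_2n}$. Before time $\tau$ we have $|X_t|<(1+\eps)\ell$ and $|X_t\cap P|<\eps\ell$, which proves item~2. Item~1 follows from item~2 and~\eqref{eq:cap}, because $e^{\bar\beta(n)/2}=n^{o(\log n)}$. \qed

\medskip
For Remark~\ref{rem:linear}, take $\gamma=(\log n)^{4/5}/L$ and $\bmax=(\log n)^{21/20}$. Then $\gamma^2\ell L=b(\log n)^{8/5}$, whereas $m(L+\bmax)=(\log n)^{31/20+o(1)}$. So Theorem~\ref{thm:general} gives $\Pr(\tau\le e^{\bmax/2})=o(1)$ for schedules bounded by $\bmax$, and~\eqref{eq:cap} removes the bound on the schedule. Finally, $(1+\gamma)\ell\le\log_2n+2(\log n)^{4/5}$.

\subsection{Proof of Theorem~\ref{thm:product}}

Under $\nu^\otimes(a)$, Chebyshev's inequality shows that $|X_0|=(a+o(1))\log_2n$ with probability $1-o(1)$. Given $|X_0|=i$, the set $X_0$ is a uniformly random $i$-subset of $P$. We condition on a typical value of $i$.

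\subsubsection*{Starting below the saddle}
Let $a<a_*$, and take $\gamma=a_*$. This is allowed, since $k\le ne^{-a_*L}$. For large $n$ we have $i\le j_*$ and $i<s_0$. Hence the initialization is $w$-spread with
\[
w=\max\Big\{1,\ \frac{M_i}{\binom ki}\Big\},\qquad\text{where}\qquad
\frac{M_i}{\binom ki}\le\Big(\frac n{k-i}\Big)^iq^{\binom i2}=e^{(V(a)+o(1))\ell L}\,.
\]
Note that $V(a)>0$ and $a_*^2/2-V(a)=(a_*-a)^2/2$. By Theorem~\ref{thm:general} and~\eqref{eq:dense}, for every cooling schedule bounded by $\bar\beta(n)$,
\[
\Pr(\tau\le T)\le T\,n^{-\left((a_*-a)^2/2-o(1)\right)\log_2n}\,.
\]
This proves the second claim of item~2. The first follows from~\eqref{eq:cap}.

\subsubsection*{Starting above the saddle}
Let $a>a_*$ and $T=\lceil2n\log n\rceil$. With probability $1-o(1)$, every vertex is proposed by time $T$. Since $\lambda_t\ge n^2$, with probability $1-o(1)$ no removal is accepted by time $T$.

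Order the vertices by the time at which they are first proposed. This order is uniform, and is independent of $G$ and $X_0$. For $v\notin P$, let $P_v$ consist of $X_0$ and the planted vertices that precede $v$. Then $|P_v|-i$ is uniform on $\{0,\dots,k-i\}$. So the expected number of $v\notin P$ that are adjacent to all of $P_v$ is at most
\[
n\cdot\frac{2\cdot2^{-i}}{k-i+1}=n^{a_*-a+o(1)}=o(1)\,.
\]
Suppose that there is no such $v$ and that no removal is accepted. By induction on time, the current clique always consists of $X_0$ and the planted vertices proposed so far. Indeed, a planted vertex is always accepted, and whenever $v\notin P$ is proposed, the current clique contains $P_v$, so $v$ is rejected. Hence $X_T=P$ with probability $1-o(1)$, which proves item~1. \qed

\subsection{Proof of Theorem~\ref{thm:sparse}}

Let $q=1-d/n$ and $D=n\log(1/q)$. Then $D\ge d$ and $D\to d$ as $n\to\infty$. We have $L=\log D$, and therefore
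\[
\ell=n\,\frac{\log D}{D}\le n\,\frac{\log d}{d}\,,\qquad \ell L=(1+o(1))\,n\,\frac{\log^2d}{d}\,.
\]
Since $\eps<1-\alpha$, we have $k\le ne^{-\eps L}$ for large $n$. Apply Theorem~\ref{thm:general} with $\gamma=\eps$, $w=1$ and $\bmax=\bar\beta(d)$. The exceptional graphs have probability at most $3e^{-mL}=e^{-\Omega(n)}$.

The error term is $O(m(L+\bar\beta(d)))=O(\ell L(\log L)^{-1/4})$. This is at most $\eps^2\ell L/12$ once $d\ge d_0(\eps)$. Therefore
\[
\Pr(\tau\le T)\le T\exp\big(-\tfrac5{12}\,\eps^2\ell L\big)\,,
\]
which is $e^{-\Omega(n)}$ for $T=\exp\big(\eps^2n(\log^2d)/(3d)\big)$. \qed

\end{document}
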